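# Entangled photons on-demand beyond the hyperfine limit of single quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that an unknown exciton splitting, including that caused by nuclear spins, need not limit the entanglement of photon pairs from a quantum dot. The exciton spin is driven with strength Ω during the cascade, and a polarisation modulator undoes the drive on each photon. No pairs are discarded. For a splitting of size $h$ and any orientation, the infidelity to $(|H_{XX}H_X\rangle+|V_{XX}V_X\rangle)/\sqrt2$ is asymptotically $3h^2/2\Omega^2$, whatever the radiative lifetime. We prove that the constant 3/2 is optimal over all pre-set drives and all local processing of the polarisations. Interfering the time slots of each photon overcomes even this limit, and gives an infidelity $O(\Omega^{-3})$.

Quantum repeaters and photonic processors need photon pairs that arrive on demand and are very nearly maximally entangled. The biexciton cascade of a quantum dot can supply one pair per trigger [1]. Young et al. [2] obtained a Bell-state fidelity of 0.702 ± 0.022 by selecting a dot with a small exciton splitting and reducing the background light. Strain-tuned GaAs dots have since reached 0.978 ± 0.005 [3], and about 0.99 has been reported for cavity-enhanced two-photon emission, which bypasses the exciton [4]. In the cascade itself, nuclear spins produce a random splitting that static tuning cannot remove. Schimpf et al. [5] derived the resulting limit on the fidelity, and found that it often dominates in InGaAs dots. It can be eased by shortening the lifetime or cooling the nuclei. A proposal for colloidal dots cancels the electron hyperfine interaction, and identifies the remaining hole contribution as an ultimate limit [6]. Modulating the photons can erase a splitting without loss [7], as Nassar et al. recently demonstrated [8], but its value must be known.

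In this paper we combine such modulation with continuous dynamical decoupling [9–11] of the exciton. This suppresses every component of an *unknown* splitting, whether it comes from exchange, the electron or the hole. Decoupling is usually designed to restore a spin at chosen instants, and has been optimised for that purpose [12]. Here the spin is created and read out at two random times, so the optimum is different. We determine it, and then show how to pass it. All results are derived within the bright-doublet model of the cascade, which is also the basis of the limit in [5]. We report no measurements.

We set $\hbar=1$. The biexciton (XX) is prepared at time zero and emits at time $t_1$. The exciton (X) emits at $t_2=t_1+\tau$. The times $t_1$ and $\tau$ are independent and exponentially distributed, with rates $\Gamma_B$ and $\Gamma$. Between the emissions the exciton has the Hamiltonian $\frac12[\mathbf h+\mathbf c(t)]\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ is the vector of Pauli matrices. The vector $\mathbf h$, of length $h$, is unknown and is constant during one cascade. The drive $\mathbf c(t)$ is known and piecewise continuous, includes any known static splitting, and satisfies $|\mathbf c|\le\Omega$. For given emission times, the polarisation state is $[1\otimes U_{\mathbf h}(t_2,t_1)]|\Phi\rangle$, where $U_{\mathbf h}$ is the exciton propagator and $|\Phi\rangle=(|HH\rangle+|VV\rangle)/\sqrt2$.

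Let $U(t)\in SU(2)$ solve $i\dot U=\frac12(\mathbf c\cdot\boldsymbol\sigma)U$. One modulator applies $U(t)^{T}$ to the XX light, and another applies $U(t)^\dagger$ to the X light. Both follow the clock, and neither needs to know when a photon passes. Since $(B^T\otimes1)|\Phi\rangle=(1\otimes B)|\Phi\rangle$ for any matrix $B$, the output is $(1\otimes W)|\Phi\rangle$, with $W(t_2,t_1)=U(t_2)^\dagger U_{\mathbf h}(t_2,t_1)U(t_1)$. This is the propagator of

$$V(t)=\tfrac12U^\dagger(\mathbf h\cdot\boldsymbol\sigma)U\equiv\tfrac12\,\mathbf n(t)\cdot\boldsymbol\sigma .$$

Writing $W=w_0-i\mathbf w\cdot\boldsymbol\sigma$, the infidelity is $1-F=\langle|\mathbf w|^2\rangle\le\langle\|W-1\|^2\rangle$. Brackets denote the average over all emission times and any random settings of the drive. With no drive, $|\mathbf w|^2=\sin^2(h\tau/2)$, and we recover the usual limit

$$1-F=\frac{h^2}{2(\Gamma^2+h^2)} .$$

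**Equation 1**

The same error remains when a known static splitting is compensated, if $\mathbf h$ is parallel to it.

To remove all three components of $\mathbf h$, we use a static splitting $a$ and a resonant rotating field $b$. Drives of this form are known to decouple a qubit [10]. We choose

$$\mathbf c=\big(b\cos(at+\varphi),\;b\sin(at+\varphi),\;a\big),\qquad a^2=\frac{\Omega^2}{2}\Big(1-\frac1{\sqrt3}\Big),\qquad b^2=\frac{\Omega^2}{2}\Big(1+\frac1{\sqrt3}\Big).$$

**Equation 2**

Then $U=e^{-i(at+\varphi)\sigma_3/2}e^{-ibt\sigma_1/2}$, so each modulator consists of two linear phase ramps in different polarisation bases. In each excitation cycle we choose $\varphi$ uniformly at random, and relabel the three axes by a uniformly random cyclic permutation. The modulators share these settings. For every $\mathbf h$, $\Gamma$, $\Gamma_B$ and $\Omega$, the result is

$$1-F\le\frac{3h^2}{2\Omega^2}\Big(1+\frac{h}{\sqrt2\,\Gamma}\Big)^2 .$$

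**Equation 3**

To prove this, write $h_1+ih_2=h_\perp e^{i\chi}$ and $\theta=at+\varphi-\chi$. The first component of $\mathbf n$ is $h_\perp\cos\theta$. The other two are the real and imaginary parts of $e^{-ibt}(ih_3-h_\perp\sin\theta)$. The average of $\mathbf n(t)\cdot\mathbf n(t+s)$ over $\varphi$ is therefore

$$h_3^2\cos bs+\tfrac12h_\perp^2\cos as\,(1+\cos bs).$$

Relabelling the axes replaces $h_3^2$ by $h^2/3$ and $h_\perp^2$ by $2h^2/3$. This gives $h^2\sum_kp_k\cos\omega_ks$, with frequencies $\omega_k=a,\,b,\,b+a,\,b-a$ and weights $p_k=\frac13,\frac13,\frac16,\frac16$. We define

$$\kappa=\sum_k\frac{p_k}{\omega_k^2}=\frac13\Big[\frac1{a^2}+\frac1{b^2}+\frac{a^2+b^2}{(b^2-a^2)^2}\Big]=\frac3{\Omega^2}.$$

The integral $\boldsymbol\rho(s)=\int_{t_1}^{t_1+s}\mathbf n\,dt$ has mean square $D(s)=2h^2\sum_kp_k(1-\cos\omega_ks)/\omega_k^2$. Hence

$$\langle|\boldsymbol\rho(\tau)|^2\rangle=2h^2\sum_k\frac{p_k}{\Gamma^2+\omega_k^2}\le2\kappa h^2,\qquad \Big\langle\Big(\int_0^\tau|\boldsymbol\rho|\,ds\Big)^2\Big\rangle\le\Big\langle\tau\int_0^\tau D\,ds\Big\rangle\le\frac{4\kappa h^2}{\Gamma^2}.$$

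The last step uses $\langle\tau^2\rangle=2/\Gamma^2$ and $\langle\tau\sin\omega\tau\rangle=2\Gamma^2\omega/(\Gamma^2+\omega^2)^2\ge0$.

Now let $A$ be any antiderivative of $V$. Differentiating $W(t_2,t)[1-iA(t)]$ with respect to $t$, and integrating, gives the exact identity

$$W(t_2,t_1)[1-iA(t_1)]=1-iA(t_2)-\int_{t_1}^{t_2}W(t_2,t)V(t)A(t)\,dt .$$

**Equation 4**

Taking $A=\frac12\boldsymbol\rho\cdot\boldsymbol\sigma$ shows that $\|W-1\|\le\frac12|\boldsymbol\rho(\tau)|+\frac h4\int_0^\tau|\boldsymbol\rho|\,ds$. The triangle inequality for root mean squares then gives $\sqrt{1-F}\le h\sqrt{\kappa/2}+h^2\sqrt\kappa/(2\Gamma)$, which is equation 3.

The factor containing $h/\Gamma$ can be removed by adding a slow third rotation, in the spirit of concatenated driving [11]. Set $\nu=\sqrt{\Gamma\Omega}$, use equation 2 with strength $\Omega-\nu$, and multiply $U$ on the right by $e^{-i\nu t\sigma_2/2}$. The total drive still satisfies $|\mathbf c|\le\Omega$. As $\Omega\to\infty$, with the decay rates fixed and $h$ bounded,

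$$1-F=\frac{3h^2}{2\Omega^2}+O(\Omega^{-5/2}).$$

**Equation 5**

To see this, write $\mathbf n=Q\mathbf n^0$, where $\mathbf n^0$ is the vector found above and $Q(t)$ rotates about axis 2 at rate $\nu$. Let $\mathbf r$ and $\mathbf r^0$ be the antiderivatives of $\mathbf n$ and $\mathbf n^0$ with no constant Fourier term. Both are $O(\Omega^{-1})$. Since $Q$ shifts each frequency by at most $\nu$, we have $\mathbf r=Q\mathbf r^0+O(\Omega^{-3/2})$. We take $A=\frac12\mathbf r\cdot\boldsymbol\sigma$, so that

$$VA=\tfrac14\big[\mathbf n\cdot\mathbf r+i(\mathbf n\times\mathbf r)\cdot\boldsymbol\sigma\big].$$

The scalar $\mathbf n\cdot\mathbf r$ is the derivative of $|\mathbf r|^2/2$, and integrates to $O(\Omega^{-2})$. Components 2 and 3 of $\mathbf n^0\times\mathbf r^0$ contain only the frequencies $b$, $b\pm a$ and $b\pm2a$, none of which is zero. The constant term of $\mathbf n^0\times\mathbf r^0$ thus lies along axis 1, and $Q$ makes it oscillate at frequency $\nu$. All other terms oscillate at frequencies of order $\Omega$. It follows that $\int_{t_1}^tVA\,dt'=O(\Omega^{-3/2})(1+\tau)$ for $t_1\le t\le t_2$. One integration by parts in equation 4 now gives

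$$\mathbf w=\tfrac12[\mathbf r(t_2)-\mathbf r(t_1)]+O(\Omega^{-3/2})(1+\tau)^2 .$$

At each time, the average of $|\mathbf r^0|^2$ over the settings is $3h^2/(\Omega-\nu)^2$. The cross term $\langle\mathbf r(t_1)\cdot\mathbf r(t_2)\rangle$ is $O(\Omega^{-3})$, because averaging over $\tau$ multiplies a term of frequency $\omega$ by $\Gamma/(\Gamma-i\omega)$. Equation 5 follows.

We next show that this performance is optimal. We allow any drive with $|\mathbf c|\le\Omega$, possibly random, that is chosen without knowledge of $\mathbf h$ or the emission times. We replace the modulators by any deterministic local operations and classical communication on the two polarisation qubits. These may depend on the drive and on both emission times, but not on $\mathbf h$. Suppose that $\mathbf h$ has a bounded distribution, symmetric under $\mathbf h\to-\mathbf h$, whose matrix of second moments has eigenvalues $s_1\ge s_2\ge s_3$. Then, uniformly over all such schemes as $\Omega\to\infty$, the fidelity averaged over $\mathbf h$ obeys

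$$1-\bar F\ge\frac{s_1+s_2+7s_3}{2\Omega^2}\,[1-o(1)] .$$

**Equation 6**

A uniform distribution on the sphere $|\mathbf h|=h_0$ has $s_i=h_0^2/3$. Equations 5 and 6 therefore show that the least worst-case infidelity over $|\mathbf h|\le h_0$ is asymptotically $3h_0^2/2\Omega^2$. Equation 6 is also tight for weak noise, $h\ll\Gamma$, that is confined to a plane. A static splitting normal to that plane gives $\kappa=1/\Omega^2$ in the proof of equation 3, which is the familiar suppression of transverse fields.

The proof of equation 6 rests on a geometrical inequality. Let $\mathbf n_1,\mathbf n_2,\mathbf n_3$ be the vectors $\mathbf n(t)$ produced by unit splittings along the principal axes of the distribution. They form a right-handed orthonormal frame, with $\dot{\mathbf n}_i=\boldsymbol\omega\times\mathbf n_i$ and $|\boldsymbol\omega|\le\Omega$. For any antiderivatives $\mathbf r_i$ of the $\mathbf n_i$, define

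$$u=\sum_i\mathbf n_i\cdot\mathbf r_i,\qquad\mathbf v=\sum_i\mathbf n_i\times\mathbf r_i,\qquad \Delta=\det(\mathbf r_1,\mathbf r_2,\mathbf r_3),\qquad M_{ij}=\mathbf n_i\cdot\mathbf r_j .$$

Expanding in the moving frame gives

$$u=\operatorname{tr}M,\qquad|\mathbf v|^2=\sum_{i<j}(M_{ij}-M_{ji})^2,\qquad\dot\Delta=\sum_{i<j}(M_{ii}M_{jj}-M_{ij}M_{ji}).$$

Consequently $\sum_i|\mathbf r_i|^2=u^2+|\mathbf v|^2-2\dot\Delta$. We also have $\dot u=3+\boldsymbol\omega\cdot\mathbf v$. Expanding $|\mathbf v+3\boldsymbol\omega/\Omega^2|^2\ge0$ gives the first inequality below, and expanding $|\mathbf r_i+\dot{\mathbf n}_i/\Omega^2|^2\ge0$ gives the second:

$$\sum_i|\mathbf r_i|^2\ge\frac9{\Omega^2}-\frac{d}{dt}\Big(2\Delta+\frac{6u}{\Omega^2}\Big),\qquad|\mathbf r_i|^2\ge\frac1{\Omega^2}-\frac2{\Omega^2}\frac d{dt}(\mathbf n_i\cdot\mathbf r_i).$$

**Equation 7**

Let Var denote the mean squared distance of a vector from its mean, over a time window of length $L$. As $\Omega L\to\infty$, equation 7 implies, uniformly in the drive, that

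$$\sum_i\operatorname{Var}\mathbf r_i\ge\frac{9-o(1)}{\Omega^2},\qquad\operatorname{Var}\mathbf r_i\ge\frac{1-o(1)}{\Omega^2}.$$

**Equation 8**

To control the boundary terms, use units with $\Omega=1$, and give each $\mathbf r_i$ zero mean on the window. We may suppose that $\sum_i\operatorname{Var}\mathbf r_i<9$. Each end portion of length $\epsilon L$ then contains a time at which $\sum_i|\mathbf r_i|^2\le9/\epsilon$, and hence $2\Delta+6u=O(\epsilon^{-3/2})$. Integrating between these two times gives $\sum_i\operatorname{Var}\mathbf r_i\ge9(1-2\epsilon)-O(\epsilon^{-3/2}/L)$. Taking $\epsilon=L^{-2/5}$ proves the first bound. The second follows in the same way, with boundary terms $O(\epsilon^{-1/2})$.

It remains to relate these variances to the fidelity, without assuming that $h\tau$ is small. Fix the emission times, and let $W_\pm$ be the propagators for $\pm\mathbf h$. In the basis $|\Phi\rangle$, $-i(1\otimes\sigma_j)|\Phi\rangle$, both output states are real vectors, and every real unit vector is maximally entangled. The equal mixture of the outputs is therefore Bell-diagonal up to local unitaries, with weights $(1\pm|z|)/2$, where $z=\frac12\operatorname{tr}W_-^\dagger W_+$. Its concurrence is $|z|$. Deterministic local operations and classical communication cannot increase the concurrence [13], and a two-qubit state of concurrence $C$ has Bell fidelity at most $(1+C)/2$ [14]. The infidelity after any allowed processing is thus at least $(1-|z|)/2$.

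Divide time into windows of length $L\propto\Omega^{-3/4}$, so that $\Omega L\to\infty$ and $L^2=o(1/\Omega)$. Let $t_1$ and $t_2$ be independent and uniform in two different windows, which start at $x$ and $y>x$. Put $C_\pm=W_\pm(y,x)$ and

$$B_x(t)=W_-(t,x)^\dagger W_+(t,x)=1-i\boldsymbol\rho_x(t)\cdot\boldsymbol\sigma+O(L^2),\qquad\boldsymbol\rho_x(t)=\int_x^t\mathbf n\,dt' .$$

Then $z=\frac12\operatorname{tr}Z$, where $Z=C_-^\dagger B_y(t_2)C_+B_x(t_1)^\dagger$. We regard $Z\in SU(2)$ as a unit vector in four dimensions, so that $(1-|z|)/2=\frac14|Z-\operatorname{sgn}z|^2$. If $z$ keeps one sign on the pair of windows, the mean of this quantity is at least $\frac14\operatorname{Var}Z$. If $z$ vanishes somewhere, then $|z|=O(L)$ throughout. For small $L$ the mean then exceeds $\frac14\ge\frac14\operatorname{Var}Z$, so the same bound holds.

Multiplication by elements of $SU(2)$ preserves lengths, and the two times are independent. Hence

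$$\sqrt{\operatorname{Var}Z}\ge\sqrt{\operatorname{Var}\boldsymbol\rho_x+\operatorname{Var}\boldsymbol\rho_y}-O(L^2).$$

Averaged over $\mathbf h$, each variance on the right becomes $s_3\sum_i\operatorname{Var}\mathbf r_i+\sum_i(s_i-s_3)\operatorname{Var}\mathbf r_i$. By equation 8 this is at least $(s_1+s_2+7s_3)[1-o(1)]/\Omega^2$. The triangle inequality for root mean squares over $\mathbf h$ now gives equation 6 on each pair of windows. Finally, we bound the joint density of $t_1$ and $t_2$ from below by its infimum on each pair. The total weight retained tends to one as $L\to0$, which completes the proof.

Equation 6 applies to schemes that use the emission times only as classical information. However, the photons are emitted in a coherent superposition of times, and this coherence can reveal which polarisation error has occurred. Time bins have been used to correct polarisation noise acquired in transmission [15]. Here the drive encodes the photons while they are being emitted. We construct a drive with period $T=K/\Omega$, where $K$ is a numerical constant, for which

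$$1-F\le\frac{\Gamma h^2T^3}{12}+O(\Omega^{-4}),$$

**Equation 9**

again with no pairs discarded.

We first need two pulses, labelled $\mu=1,2$, of equal duration $\delta\propto1/\Omega$. Pulse $\mu$ must rotate the spin by $\pi$ about axis $\mu$, and satisfy $\int\mathbf n\,dt=0$ for every $\mathbf h$. Such corrected gates are known [16], and the following construction suffices. Write $\mathbf n=R(t)\mathbf h$. Steer $R$ at angular speed $\Omega$ from the identity to the required rotation, passing through all 24 rotational symmetries of a cube. These 24 matrices span the real $3\times3$ matrices and sum to zero, so every matrix is a non-negative combination of them. Suitable pauses at these orientations therefore cancel $\int R\,dt$. Lengthening all 24 pauses equally lets us match the durations of the two pulses.

We repeat the pulses in the Eulerian order 1, 2, 1, 2, 2, 1, 2, 1 of Viola and Knill [9], so that $T=8\delta$. Up to phases, the values $g$ of $U$ at the starts of the eight slots are $1,\sigma_1,\sigma_3,\sigma_2,1,\sigma_2,\sigma_3,\sigma_1$. Each type of pulse thus occurs once with each of the four values of $g$. From the start of a slot to an offset $s$ within it, $W=gP_\mu(s)g$, where $P_\mu(s)=1+O(\delta)$ does not depend on $g$.

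For a whole slot the first-order term vanishes, so $P_\mu(\delta)=1-i\boldsymbol\epsilon_\mu\cdot\boldsymbol\sigma+O(\delta^4)$ with $\boldsymbol\epsilon_\mu=O(\delta^2)$. Since $\sum_gg\boldsymbol\sigma g=0$, a whole period contributes $1+O(\delta^4)$. Between any two slot boundaries spanned by the cascade, the propagator is therefore $1+O(\delta^2)(1+\tau)$. Up to an error of this size, the state is $|\Phi\rangle$ with an operator $gPg$ acting separately on each photon. Here $g$ belongs to the slot in which that photon was emitted, and $P$ is $P_\mu(s)$ for the X photon and its complex conjugate for the XX photon, each at its own $\mu$ and $s$.

After its modulator, each photon enters a polarisation-independent sorter made from switches, delays and beam splitters. Within each period, this interferes the four slots of the same type. Suppose first that the photons are emitted in different periods. Their temporal amplitude is then proportional to the product $e^{(\Gamma-\Gamma_B)t_1/2}e^{-\Gamma t_2/2}$. For a given period, type and offset, each photon occupies its four slots with normalised amplitudes $e_g=\frac12+O(\delta)$, which do not depend on the period or the offset.

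Define signs by $g\sigma_\alpha g=\chi_\alpha(g)\sigma_\alpha$, with $\sigma_0=1$. The four vectors $\chi_\alpha/2$ are orthonormal. By Gram–Schmidt orthogonalisation, we can choose the sorter to be an orthogonal matrix $S$ with $S_{0g}=e_g$ exactly and $S_{\alpha g}=\chi_\alpha(g)/2+O(\delta)$. Write $P=\sum_\beta q_\beta\sigma_\beta$. A photon leaving port $\alpha$ has undergone

$$\sum_gS_{\alpha g}e_g\,gPg=\sum_\beta q_\beta\sigma_\beta\sum_gS_{\alpha g}e_g\chi_\beta(g)=q_\alpha\sigma_\alpha+O(\delta^2).$$

For $\beta=0$, the inner sum is exactly one if $\alpha=\beta$ and zero otherwise. For $\beta\ne0$ it differs from those values by $O(\delta)$, and $q_\beta=O(\delta)$. The port therefore identifies the error. Applying $\sigma_\alpha$ to each photon restores $|\Phi\rangle$, and these events contribute $O(\delta^4)$ to the infidelity.

If the photons are emitted in the same period, no correction is applied. The sorters preserve the period labels and do not act on polarisation, so the polarisation state of these events is unchanged. They have $\tau<T$ and $|\mathbf w|\le h\tau/2$, and so contribute at most $\Gamma h^2T^3/12$. This proves equation 9.

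When the photons are measured in the rectilinear, diagonal or circular bases, as in key distribution, the correction is only a relabelling of outcomes after the period numbers have been compared. Other uses require the port and period to be read without destroying the photon. Equation 9 is an asymptotic result, and we have not optimised $K$. Unlike equations 3 and 5, it requires emission free of pure dephasing and spectral diffusion.

The protection given by the simple drive of equation 2 does not require frozen or classical nuclei. Replace the components of $\mathbf h$ by operators $\hat h_i(t)$ that evolve under the nuclear Hamiltonian, and let $\Psi$ be a purification of the nuclear state. Suppose that $\|\hat h_i(t)\Psi\|\le\eta$ and $\|\hat h_j(t')\hat h_i(t)\Psi\|\le\eta^2$. Suppose also that both bounds hold with an extra factor $\gamma$ when $\hat h_i(t)$ is replaced by its time derivative. For this drive, the antiderivatives with no constant term satisfy $|\mathbf r_i|^2\le a^{-2}+b^2(b^2-a^2)^{-2}<9/\Omega^2$. Integration by parts bounds the action of $A=\int_{t_1}^tV\,dt'$ on the initial state by $(9\eta/\Omega)(1+\gamma\tau/2)$. The bound for $VA$ has an extra factor $3\eta/2$. Equation 4 then gives

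$$1-F\le\frac{81\eta^2}{\Omega^2}\Big\langle\big(1+\tfrac12\gamma\tau\big)^2\big(1+\tfrac32\eta\tau\big)^2\Big\rangle ,$$

so the $\Omega^{-2}$ suppression survives nuclear dynamics and back-action.

Table 1 compares equations 1 and 3. For a splitting and linewidth typical of an InGaAs dot, a 100 μeV drive raises the fidelity allowed by the model from 0.90 to above 0.9998. Matching the asymptotic error of this drive by Purcell enhancement alone would need $\Gamma=\Omega/\sqrt3$, or a lifetime of about 11 ps.

| Example | Γ (μeV) | $h$ (μeV) | $1-F$, no drive | $1-F$, Ω = 50 μeV | $1-F$, Ω = 100 μeV |
|---|---|---|---|---|---|
| Splitting equal to linewidth* | 1.5 | 1.5 | 0.25 | < 4.0 × 10⁻³ | < 9.9 × 10⁻⁴ |
| InGaAs dot** | 1.6 | 0.8 | 0.10 | < 7.1 × 10⁻⁴ | < 1.8 × 10⁻⁴ |
| GaAs dot** | 2.9 | 0.5 | 0.014 | < 1.9 × 10⁻⁴ | < 4.8 × 10⁻⁵ |

**Table 1:** Calculated infidelity due to an unknown splitting of fixed size $h$ and arbitrary orientation, with all pairs kept. The two drive strengths correspond to about 12 GHz and 24 GHz.

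\* The homogeneous linewidth, and the upper bound on the splitting, quoted in [2].
\*\* Rounded linewidths and root-mean-square hyperfine splittings based on [5].

These values describe only the error caused by the splitting. A device would also suffer from background light, phonon-assisted spin flips and errors due to the excitation pulse [17]. The drive could use the optical Stark effect or electric fields, both of which control the exciton splitting [18]. Any scattering caused by the drive, and any mixing with dark excitons, lie outside the model and will limit the useful range of $\Omega$. The drive and modulators must also be well matched. A mismatch of at most $\varepsilon$ in $\mathbf c$ changes $W$ by at most $\varepsilon\tau/2$, and so adds at most $\varepsilon/(\sqrt2\,\Gamma)$ to $\sqrt{1-F}$. Approaching the values in Table 1 calls for calibration at about the 0.01 μeV level, and for modulators with greater phase range and accuracy than those used in [8].

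In conclusion, driving the exciton and undoing the drive on the photons removes the hyperfine limit of the bright-doublet cascade, with no post-selection and no knowledge of the splitting. Among pre-set drives and operations on polarisation, the best possible worst-case infidelity is asymptotically $3h^2/2\Omega^2$, and an explicit drive attains it. Sorting the time slots of the photons lowers the error to $O(\Omega^{-3})$.
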